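\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
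\def\fq{{\mathfrak q}}
\def\lra{\longrightarrow}

\begin{document}

\title[STABLE AND UNSTABLE ASSOCIATED PRIMES]{STABLE AND UNSTABLE ASSOCIATED PRIMES OF GRADED LOCAL COHOMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated graded module over a standard graded Noetherian ring $R$, with finiteness dimension $f$ relative to $R_+$. Brodmann, Katzman and Sharp computed $\Ass_{R_0}(H^f_{R_+}(M)_n)$ for $n\ll0$ when $R$ is a homomorphic image of a regular ring. We remove this hypothesis, by means of a depth formula which holds at all primes of $R_0$ simultaneously. We also prove, for every $R_0$ and every $i$, that the associated primes of $H^i_{R_+}(M)_n$ of height at most two are independent of $n\ll0$.

For rings finitely generated over a field $k$, we then determine what can happen outside these two ranges. The sets $\{n:\fq\in\Ass_{R_0}(H^i_{R_+}(M)_{-n})\}$ are, up to finite changes, exactly the sets decided by systems of linear equations over $k$ that can be written down in space $O(\log n)$. Each of them occurs with $i=f+1$, $R_0=k[u,v,w]$ and $\fq=(u,v,w)$. In particular the set of prime numbers occurs, and asymptotic stability at $f+1$ is undecidable.
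\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}\label{in}

Throughout, $R=\bigoplus_{n\geq0}R_n$ is a commutative Noetherian graded ring generated over $R_0$ by $R_1$, its irrelevant ideal is $R_+$, and $M$ is a finitely generated graded $R$-module. We write $\N$ for the set of positive integers. The components $H^i_{R_+}(M)_n$ are finitely generated over $R_0$ and vanish for $n\gg0$ \cite[15.1.5]{BS}. We study their associated primes for $n\ll0$. A sequence of sets is called \emph{asymptotically stable} if it is constant for $n\ll0$.

Let $f=f_{R_+}(M)$ be the finiteness dimension, that is, the infimum of the $i$ for which $H^i_{R_+}(M)$ is not finitely generated. Suppose that $f<\infty$. Then $\Ass_{R_0}(H^f_{R_+}(M)_n)$ is asymptotically stable, by a result of Brodmann and Hellus \cite[Proposition 5.6]{BH}. The main theorem of Brodmann, Katzman and Sharp \cite[Theorem 1.8]{BKS} says that, if $R$ is a homomorphic image of a regular ring, the stable value is
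\begin{equation}\label{bks}
\{\fp\cap R_0:\fp\in\Proj(R),\ \depth M_\fp+\height(\fp+R_+)/\fp=f\}.
\end{equation}

In \S\ref{fd} we prove this with no hypothesis on $R$. It is a special case of a statement about all primes $\fq$ of $R_0$. Put $M_\fq=M\otimes_{R_0}(R_0)_\fq$ and
\begin{align*}
\lambda(\fq)&:=\inf\{\depth M_\fp+\height(\fp+R_+)/\fp:\fp\in\Proj(R),\ \fp\cap R_0=\fq\},\\
g_n(\fq)&:=\inf\{i:H^i_{\fq R+R_+}(M_\fq)_n\neq0\},
\end{align*}
where $\inf\emptyset$ and the depth of a zero module are $\infty$. Theorem \ref{main1} provides a single integer $n_0$ such that
\[
g_n(\fq)=\lambda(\fq)\qquad\text{for all }n\leq n_0\text{ and all }\fq\in\Spec(R_0).
\]
For one prime at a time this follows from completion and local duality. The difficulty is uniformity in $\fq$, since $R_0$ need not have a dualizing complex. We obtain it from a generic duality along each closed subset of $\Spec(R_0)$, in which nilpotents are allowed. This builds on the approach to generic freeness of local cohomology over domains and reduced rings in \cite{Sm} and \cite{CCS}. Kimura \cite{Ki} proved an analogous uniformity for the depths of the modules $N/I^nN$, under hypotheses such as excellence.

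In \S\ref{ht} the index $i$ is arbitrary. We prove that
\[
\{\fq\in\Ass_{R_0}(H^i_{R_+}(M)_n):\height\fq\leq2\}
\]
is asymptotically stable, again with no hypothesis on $R$ (Theorem \ref{main2}). After work of Brodmann, Fumasoli and Lim \cite{BFL}, Brodmann \cite{B} proved this when $R_0$ is essentially of finite type over a field. An extension by Chardin and Jouanolou to homomorphic images of Gorenstein rings is reported in \cite{BJ}. When $\dim R_0\leq2$, it follows that $H^i_{R_+}(M)$ is \emph{tame}: its components are all zero, or all non-zero, for $n\ll0$. Chardin, Jouanolou and Rahimi \cite{CJR} proved this when $R_0$ is, in addition, local or a homomorphic image of a Gorenstein ring.

One would like a description valid for all $i$ and all primes. It is known that stability can fail. This is shown by Singh's example \cite{Si}, analysed in \cite[\S2]{BKS}, and by Katzman's example \cite{Ka}. Cutkosky and Herzog \cite{CH} found a periodic failure of tameness with $\dim R_0=3$, and non-periodic failures appear in \cite{CCHS}. Recently Bhatt and Ma \cite{BM} showed that the support of a local cohomology module need not be closed.

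In \S\ref{pa} we pass from examples to a classification. Fix a field $k$. Call $\Sigma\subseteq\N$ a \emph{pattern over $k$} if there are $R$, $M$, $i$ and $\fq$, with $R_0$ a finitely generated $k$-algebra, such that
\begin{equation}\label{pattern}
n\in\Sigma\iff\fq\in\Ass_{R_0}(H^i_{R_+}(M)_{-n})\qquad\text{for all }n\gg0.
\end{equation}
Theorem \ref{main3} shows that $\Sigma$ is a pattern if and only if membership of $n\gg0$ in $\Sigma$ is equivalent to the solubility of a system of linear equations over $k$ which can be produced from $n$ in space $O(\log n)$. Moreover, every pattern occurs with
\[
i=f+1,\qquad R_0=k[u,v,w],\qquad\fq=(u,v,w).
\]
Thus every possible behaviour of a prime already appears in the first case not covered by \S\S\ref{fd} and \ref{ht}. The prime numbers form a pattern over every field, and no algorithm decides asymptotic stability at $f+1$. (Bell \cite{Be} obtained undecidability results of a similar kind for return sets in algebraic dynamics, by a different method.) The classification concerns one prime at a time, and it does not treat base rings, such as Singh's, which contain no field.

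\section{\bf The finiteness dimension over an arbitrary base ring}\label{fd}

\begin{ntn}\label{n1}
We keep the notation of \S\ref{in}, and write $A=R_0$ and $(-)^*=\Hom_A(-,A)$. Let $S=A[X_1,\dots,X_r]$, with $r\geq1$, be a standard graded polynomial ring mapping onto $R$. Regarding $M$ as an $S$-module changes neither its local cohomology nor $\lambda$ and $g_n$. In the same way, we may replace $A$ by a Noetherian ring mapping onto it, and $\fq$ by its inverse image.

Let $\check C$ be the \v Cech complex of $S$ on $X_1,\dots,X_r$. For a bounded complex $K$ of graded $S$-modules, $H^i_{S_+}(K)$ means $H^i(\check C\otimes_SK)$. We put $C_n=(\check C\otimes_SM)_n$, so that $H^i(C_n)=H^i_{R_+}(M)_n$. The Koszul cochain complex on $\mathbf x=x_1,\dots,x_s$, placed in degrees $0,\dots,s$, is denoted by $K(\mathbf x;-)$.

For a bounded complex $C$ put $\inf C=\inf\{i:H^i(C)\neq0\}$. Over a local ring with maximal ideal $\fm$, put $\depth C=\inf\{i:H^i_\fm(C)\neq0\}$. Composition of \v Cech complexes shows that
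\[
g_n(\fq)=\depth\,(C_n)_\fq .
\]

Suppose that $(A,\fm)$ is local and $N$ is a finitely generated graded $S$-module. We shall use the following consequence of Nakayama's Lemma: $N_n\neq0$ for all $n\gg0$ if $\Supp N$ contains a member of $\Proj(S)$ lying over $\fm$, and $N_n=0$ for all $n\gg0$ otherwise.
\end{ntn}

The first two lemmas are standard.

\begin{lem}\label{depth}
Let $(A,\fm)$ be local, and let $C$ be a bounded complex of $A$-modules with finitely generated cohomology. Put $s=\inf C$.
\begin{enumerate}
\item[(i)] We have $\depth C\geq s$. If $s<\infty$, equality holds if and only if $\fm\in\Ass H^s(C)$.
\item[(ii)] If all non-zero $H^i(C)$ have depth $e$, then $\depth C=s+e$.
\item[(iii)] If $\mathbf x$ is a sequence in $\fm$, then $\depth K(\mathbf x;C)=\depth C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), use the corner terms $E_2^{0,s}$ and $E_2^{e,s}$, respectively, of the spectral sequence $H^p_\fm(H^q(C))\Rightarrow H^{p+q}_\fm(C)$. For (iii) it is enough to treat one element $x$. There is an exact sequence
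\[
H^{i-1}_\fm(C)\lra H^i_\fm(K(x;C))\lra H^i_\fm(C)\stackrel{x}{\lra}H^i_\fm(C),
\]
and $x$ is not injective on a non-zero $\fm$-torsion module.
\end{proof}

Put $E=H^r_{S_+}(S)$, the module of inverse polynomials. For a finitely generated graded free $S$-module $F$, put $F^\dagger=\Hom_S(F,S(-r))$. The perfect pairings $S_{n-r}\times E_{-n}\to E_{-r}\cong A$ give natural isomorphisms
\begin{equation}\label{pair}
(F\otimes_SE)_{-n}\cong((F^\dagger)_n)^*.
\end{equation}

\begin{lem}\label{three}
Let $K$ be a bounded complex of finitely generated graded $S$-modules, and let $i\in\Z$. There is a complex $G_2\to G_1\to G_0$ of finitely generated graded free $S$-modules such that, for every $n\in\Z$, the module $H^i_{S_+}(K)_{-n}$ is the middle cohomology of
\[
(G_0)_n^*\lra(G_1)_n^*\lra(G_2)_n^*.
\]
\end{lem}

\begin{proof}
Resolve $K$ by a bounded above complex $F$ of finitely generated graded free modules. The complex $\check C$ is bounded and flat, and its only cohomology is $E$. Hence $H^i_{S_+}(K)\cong H^{i-r}(F\otimes_SE)$. Now use \eqref{pair}.
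\end{proof}

\begin{lem}\label{point}
For each fixed $\fq\in\Spec(A)$, we have $g_n(\fq)=\lambda(\fq)$ for all $n\ll0$.
\end{lem}

\begin{proof}
We may assume that $(A,\fq)$ is local. Passing to $R'=R\otimes_A\widehat A$ does not change $g_n(\fq)$, by faithful flatness. Nor does it change $\lambda(\fq)$. Indeed $R/\fq R=R'/\fq R'$, so the primes $\fp$ and $\fp'$ over the two maximal ideals correspond, and the height terms agree. The depths agree because $R_\fp\to R'_{\fp'}$ is flat and its closed fibre is a field.

By Cohen's Structure Theorem and \ref{n1}, we may now assume that $A$ is complete and regular, of dimension $d$, and that $R=S$. By graded local duality \cite[3.6.19]{BrH}, $H^i_{\fq S+S_+}(M)_{-n}$ is the Matlis dual over $A$ of $\Ext^{d+r-i}_S(M,S)_{n-r}$. The last paragraph of \ref{n1} therefore shows that, for $n\gg0$,
\[
g_{-n}(\fq)=\inf\{d+r-\pd M_\fp:\fp\in\Proj(S)\cap\Supp M,\ \fp\cap A=\fq\}.
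\]
For such $\fp$ we have $\height(\fp+S_+)/\fp=d+r-\height\fp$ and $\depth M_\fp=\height\fp-\pd M_\fp$, as in \cite[Lemma 1.3]{BKS}. So the right-hand side is $\lambda(\fq)$.
\end{proof}

Let $\fq\in\Spec(A)$. Call an $A$-module \emph{$\fq$-filtered} if it has a finite filtration whose quotients are finitely generated projective $A/\fq$-modules. If $N\neq0$ is $\fq$-filtered, then induction on the length of the filtration gives
\begin{equation}\label{filt}
\Ass_AN=\{\fq\}\quad\text{and}\quad\depth N_{\fq'}=\depth\,(A/\fq)_{\fq'}\ \text{ for all primes }\fq'\supseteq\fq.
\end{equation}
To \emph{shrink} will mean to replace $A$ by $A_a$ for some $a\notin\fq$, and to localize all other data accordingly.

\begin{prop}\label{generic}
Let $\mathbf x=x_1,\dots,x_s$ generate an ideal $\fa$ of $A$ whose radical is a prime $\fq$. After shrinking, the modules $H^i(K(\mathbf x;C_n))$ are $\fq$-filtered for all $i$ and all $n\in\Z$.
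\end{prop}

\begin{proof}
These modules are the components of $H^i_{S_+}(K)$, where $K=K(\mathbf x;M)$. Only finitely many $i$ matter, so we fix one.

We first reduce to the case where $\fq$ is nilpotent, by a familiar device (compare \cite[Chapter IV, A]{Se}). The subcomplex of $K$ with terms $\fa^{m+j}K^j$ is the degree $m$ strand of the Koszul complex of the Rees module $\bigoplus_{m\geq0}\fa^mM$, taken on $x_1,\dots,x_s$ placed in degree one. The cohomology of this Koszul complex is finitely generated over the Rees algebra and is killed by its positive part. So the subcomplex is exact for $m\gg0$. The quotient of $K$ by it is then quasi-isomorphic to $K$ and is killed by a power of $\fq$. Replace $K$ by this quotient, and $A$ by its quotient by that power of $\fq$.

Now $A_\fq$ is Artinian. Choose a finitely generated $A$-module $W$ such that $W_\fq$ is the injective hull of the residue field of $A_\fq$. After shrinking, we have
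\[
A\cong\Hom_A(W,W),\qquad\Hom_A(A/\fq,W)\cong A/\fq,\qquad\Ext^1_A(A/\fq,W)=0.
\]
Write $N^\vee=\Hom_A(N,W)$. If $N$ is $\fq$-filtered, then induction on the filtration shows that $\Ext^1_A(N,W)=0$ and that $N^\vee$ is $\fq$-filtered.

Take $G_\bullet$ as in Lemma \ref{three}, and put $D_j=G_j\otimes_AW$. By adjunction, $(G_j)_n^*\cong(D_j)_n^\vee$. Let $H$ be the middle homology of $D_2\to D_1\to D_0$, and put $Q=\Coker(D_2\to D_1)$ and $B=\Ima(D_1\to D_0)$. We have exact sequences of finitely generated graded $S$-modules
\[
0\to H\to Q\to B\to0,\qquad0\to B\to D_0\to D_0/B\to0.
\]
Apply generic freeness \cite[Theorem 24.1]{Ma} to the finitely many non-zero modules $\fq^jN/\fq^{j+1}N$ with $N\in\{H,B,D_0/B\}$. After shrinking, all components of $H$, $B$ and $D_0/B$ are $\fq$-filtered. Consequently, for every $n$, the map $(D_0)_n^\vee\to B_n^\vee$ is onto and
\[
0\to B_n^\vee\to Q_n^\vee\to H_n^\vee\to0
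\]
is exact. Since $Q_n^\vee=\Ker((D_1)_n^\vee\to(D_2)_n^\vee)$, we conclude that $H^i_{S_+}(K)_{-n}\cong H_n^\vee$. This module is $\fq$-filtered.
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{main1}
Let $R$ be any standard graded Noetherian ring, and let $M$ be a finitely generated graded $R$-module. There is $n_0\in\Z$ such that the following hold for all $n\leq n_0$.
\begin{enumerate}
\item[(i)] We have $g_n(\fq)=\lambda(\fq)$ for every $\fq\in\Spec(R_0)$.
\item[(ii)] Let $\fq\in\Spec(R_0)$ and put $f(\fq)=\inf\{\lambda(\fq'):\fq'\subseteq\fq\}$. Then $f(\fq)=\inf\{i:(H^i_{R_+}(M)_n)_\fq\neq0\}$. For every integer $i\leq f(\fq)$,
\[
\fq\in\Ass_{R_0}(H^i_{R_+}(M)_n)\iff\lambda(\fq)=i.
\]
\item[(iii)] We have $f=\inf_\fq\lambda(\fq)$. If $M$ is not $R_+$-torsion, then $f<\infty$ and $\Ass_{R_0}(H^f_{R_+}(M)_n)$ is the set \eqref{bks}.
\end{enumerate}
\end{thm}

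\begin{proof}
(i) Fix $\fq$, let $\mathbf x$ generate it, and let $a=a_\fq\notin\fq$ be the element inverted in Proposition \ref{generic}. Put $s_n=\inf K(\mathbf x;C_n)_a$. Let $\fq'$ be a prime which contains $\fq$ but not $a$. By \eqref{filt} and Lemma \ref{depth}(ii),(iii),
\[
g_n(\fq')=\depth K(\mathbf x;C_n)_{\fq'}=s_n+\depth\,(A/\fq)_{\fq'}.
\]
The case $\fq'=\fq$ gives $s_n=g_n(\fq)$. Hence
\begin{equation}\label{strat}
g_n(\fq')=g_n(\fq)+\depth\,(A/\fq)_{\fq'}\qquad\text{for all }n\in\Z.
\end{equation}

By Noetherian induction, finitely many of the sets $\Var(\fq)\setminus\Var(a_\fq)$ cover $\Spec(A)$. Lemma \ref{point} gives $n_0$ such that $g_n(\fq)$ is constant for $n\leq n_0$, for each of the finitely many $\fq$ involved. By \eqref{strat}, $g_n(\fq')$ is then constant for $n\leq n_0$ for every prime $\fq'$. Its value is $\lambda(\fq')$, by Lemma \ref{point} again.

(ii) Put $s=\inf(C_n)_\fq$. By Lemma \ref{depth}(i), we have $g_n(\fq')\geq s$ for all $\fq'\subseteq\fq$. If $s<\infty$, equality holds exactly when $\fq'\in\Ass H^s(C_n)$, and there is such a $\fq'\subseteq\fq$. In view of (i), this proves that $s=f(\fq)$, and it proves the equivalence for $i=s$. For $i<s$ both sides of the equivalence are false.

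(iii) By (ii), $\inf C_n=\inf_\fq\lambda(\fq)$ for all $n\leq n_0$. The module $H^i_{R_+}(M)$ is finitely generated exactly when its components vanish for $n\ll0$, so this number is $f$. It is finite if $\Supp M$ meets $\Proj(R)$. As $f\leq f(\fq)$ for all $\fq$, part (ii) gives $\Ass_{R_0}(H^f_{R_+}(M)_n)=\{\fq:\lambda(\fq)=f\}$. This is the set \eqref{bks}.
\end{proof}

\section{\bf Associated primes of height at most two}\label{ht}

In this section we fix $i$ and write $H=H^i_{R_+}(M)$. The first assertion of the next lemma is, in substance, part of the work described in \S\ref{in} (see \cite{B,BJ,CJR}). We give a proof which also yields the second.

\begin{lem}\label{local2}
Suppose that $(A,\fm)$ is local of dimension $d\leq2$. Then $\Gamma_\fm(H_n)$ is either zero for all $n\ll0$ or non-zero for all $n\ll0$. If $d\leq1$, one power of $\fm$ kills $\Gamma_\fm(H_n)$ for all $n\in\Z$.
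\end{lem}

\begin{proof}
We may complete $A$, and then replace it by a complete intersection of dimension $d$ which maps onto it. So assume that $A$ is Gorenstein. Take $G_\bullet$ as in Lemma \ref{three}, with $K=M$. If $d=0$, then $(-)^*$ is exact and faithful, so $H_{-n}$ is the dual of the $n$-th component of a finitely generated graded module. The claims follow from \ref{n1}.

Let $d\geq1$. Put $N=\Coker(G_1\to G_0)$ and $T_n=\Coker((G_0)_n^*\to(G_1)_n^*)$. As $T_n/H_{-n}$ embeds in a free module, $\Gamma_\fm(H_{-n})=\Gamma_\fm(T_n)$. By local duality, this is the Matlis dual of the finite length module $\Ext^d_A(T_n,A)$. We use the exact sequence of Auslander and Bridger \cite{AB}
\[
0\lra\Ext^1_A(T_n,A)\lra N_n\lra N_n^{**}\lra\Ext^2_A(T_n,A)\lra0.
\]

If $d=1$, it gives $\Ext^1_A(T_n,A)\cong\Gamma_\fm(N)_n$. Both claims follow, because $\Gamma_\fm(N)$ is a finitely generated graded $S$-module.

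If $d=2$, let $\overline N$ be the quotient of $N$ by its $A$-torsion submodule. The module $\Ext^1_A(T_n,A)$ vanishes at the minimal primes of $A$, and $N_n^{**}$ is torsion-free. So the image of $N_n$ in $N_n^{**}$ is $\overline N_n$. Since $\depth N_n^{**}\geq2$, we obtain $\Ext^2_A(T_n,A)\cong H^1_\fm(\overline N_n)$. As $\Gamma_\fm(\overline N_n)=0$, this is non-zero if and only if $\Ext^1_A(A/\fm,\overline N)_n\neq0$. But $\Ext^1_A(A/\fm,\overline N)$ is a finitely generated graded $S$-module, so \ref{n1} applies.
\end{proof}

\begin{lem}\label{isolate}
Let $\fq\in\Spec(A)$ have height at most one. There is $a\in A\setminus\fq$ which belongs to every member of $\Ass_AH$ that strictly contains $\fq$.
\end{lem}

\begin{proof}
Choose $t\in\fq$ such that $\fq$ is minimal over $tA$, and shrink so that $\sqrt{tA}=\fq$. Put $\Gamma=\Gamma_{tA}(H)$. Every member of $\Ass_AH$ containing $\fq$ is associated to $\Gamma$. It is therefore enough to arrange, by shrinking, that $\Ass_A\Gamma\subseteq\{\fq\}$.

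By Lemma \ref{local2}, there is $e\in\N$ with $(t^e\Gamma)_\fq=0$. Since $\Gamma\cap t^{e+1}H=t^{e+1}\Gamma$, there are injections
\[
\Gamma_n/t^{e+1}\Gamma_n\lra H_n/t^{e+1}H_n\lra H^{i+1}(K(t^{e+1};C_n)).
\]
By Proposition \ref{generic}, we can shrink so that $\Ass_A(\Gamma_n/t^{e+1}\Gamma_n)\subseteq\{\fq\}$ for all $n$. The submodule $t^e\Gamma_n/t^{e+1}\Gamma_n$ vanishes at $\fq$, and so it is zero. The finitely generated module $\Gamma_n$ is killed by some power of $t$, so $t^e\Gamma_n=t^{e+1}\Gamma_n$ forces $t^e\Gamma_n=0$. Thus $\Gamma_n=\Gamma_n/t^{e+1}\Gamma_n$ for all $n$, and the result follows.
\end{proof}

\begin{thm}\label{main2}
Let $R$ be any standard graded Noetherian ring, let $M$ be a finitely generated graded $R$-module, and let $i\geq0$. Then $\Ass_{R_0}(H^i_{R_+}(M))$ has only finitely many members of height at most two, and
\[
\{\fq\in\Ass_{R_0}(H^i_{R_+}(M)_n):\height\fq\leq2\}
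\]
is asymptotically stable. In particular, if $\dim R_0\leq2$, then $\Ass_{R_0}(H^i_{R_+}(M)_n)$ is asymptotically stable and $H^i_{R_+}(M)$ is tame.
\end{thm}

\begin{proof}
Let $\height\fq\leq1$, and take $a$ as in Lemma \ref{isolate}. A member of $\Ass_AH$ which contains $\fq$ either equals $\fq$ or contains one of the finitely many minimal primes of $\fq+aA$. These have greater height than $\fq$. Apply this to the minimal primes of $A$, and then to those of the resulting primes which have height one. We obtain a finite set which contains every member of $\Ass_AH$ of height at most two. Now apply Lemma \ref{local2} at each of these members.
\end{proof}

\section{\bf Asymptotic behaviour beyond the finiteness dimension}\label{pa}

We shall compare patterns with two kinds of linear system. In the first kind, each unknown is confined to a subring, as in Artin approximation with constraints.

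\begin{ntn}\label{n3}
From now on $k$ is a field. Write $k[y]=k[y_0,\dots,y_d]$. A \emph{constrained system} consists of an $m\times s$ matrix $\theta$ of linear forms in $k[y]$, together with subsets $J_1,\dots,J_s$ of $\{0,\dots,d\}$. A \emph{solution of degree $n$} is a vector $\xi=(\xi_1,\dots,\xi_s)$ such that
\[
\theta\xi=0\qquad\text{and}\qquad\xi_l\in k[y_j:j\in J_l]_n\quad(1\leq l\leq s).
\]
Equations with constant coefficients are also allowed, since they can be multiplied by $y_0$. We denote by $\Sigma(\theta)$ the set of $n\in\N$ for which there is a solution of degree $n$ with $\xi_1\neq0$.

A sequence $(\Omega_n)$ of matrices over a ring is \emph{uniform} if it has the following three properties.
\begin{enumerate}
\item[(a)] All entries belong to one finite subset of the ring.
\item[(b)] The numbers of rows and columns are bounded by a polynomial in $n$.
\item[(c)] A deterministic Turing machine, given $n,i,j$ in binary, finds the size of $\Omega_n$ and identifies its $(i,j)$ entry in space $O(\log n)$.
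\end{enumerate}
A sequence of linear systems $\Omega_nx=b_n$ is \emph{uniform} if its augmented matrices are.
\end{ntn}

\begin{lem}\label{convert}
Let $A=k[u,v,w]$, and let $S$ be a standard graded polynomial ring over $A$ in $r\geq1$ variables. Let $N$ be a finitely generated graded $S$-module with $N_n^*\neq0$ for all $n\geq0$. There is a finitely generated graded module $M$ over the polynomial ring $R=S[Z]$ such that $f_{R_+}(M)=r$ and, for all $n$ and all maximal ideals $\fn$ of $A$,
\[
\fn\in\Ass_A(H^{r+1}_{R_+}(M)_{-n})\iff(N_n^*)_\fn\text{ is not free}.
\]
\end{lem}

\begin{proof}
Take a finite graded free presentation $G_1\to G_0\to N\to0$. Let $\phi:F\to F'$ be the dual map $G_0^\dagger\to G_1^\dagger$. By \eqref{pair}, the component of $\phi\otimes E$ of degree $-n$ is the middle map of an exact sequence
\[
0\lra N_n^*\lra(G_0)_n^*\lra(G_1)_n^*\lra T_n\lra0.
\]
By the Auslander--Buchsbaum formula, $\fn\in\Ass T_n$ if and only if $\pd\,(T_n)_\fn=3$. This happens if and only if $(N_n^*)_\fn$ is not free.

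Let $M'$ be the cokernel of the injective map
\[
(\phi,Z):F\otimes_SR\lra(F'\otimes_SR)\oplus(F\otimes_SR)(1).
\]
Then $H^j_{R_+}(M')=0$ for $j<r$. The modules $H^r_{R_+}(M')$ and $H^{r+1}_{R_+}(M')$ are the kernel and cokernel of the map obtained by tensoring $(\phi,Z)$ with $E'=H^{r+1}_{R_+}(R)=\bigoplus_{j\geq1}EZ^{-j}$. Multiplication by $Z$ is surjective on $E'$, with kernel $EZ^{-1}$. Hence
\[
H^r_{R_+}(M')\cong\Ker(\phi\otimes E)Z^{-1},\qquad H^{r+1}_{R_+}(M')\cong(F'\otimes E')/\phi(F\otimes EZ^{-1}).
\]
In degree $-n-1$, the first module is $N_n^*$, and the second is the direct sum of $T_n$ and a free $A$-module. Take $M=M'(-1)$.
\end{proof}

The module $N_n^*$ is unaffected by changes to $N_n$ in codimension two. The next construction exploits this by using modules which need only be finitely generated away from the line $u=v=0$.

\begin{prop}\label{realize}
Let $\theta$ be a constrained system, and put $A=k[u,v,w]$ and $\fm=(u,v,w)$. There are a standard graded polynomial ring $R$ over $A$ and a finitely generated graded $R$-module $M$, with $f=f_{R_+}(M)<\infty$, such that for all $n\in\N$
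\[
\fm\in\Ass_A(H^{f+1}_{R_+}(M)_{-n})\iff n\in\Sigma(\theta).
\]
No other maximal ideal of $A$ is associated to these modules.
\end{prop}

\begin{proof}
Let $S=A[Y_0,\dots,Y_d,Y'_0,\dots,Y'_d]$. For $J\subseteq\{0,\dots,d\}$, put
\[
V^J=A[\,y_j\ (j\in J),\ uy_j\ (j\notin J)\,]\subseteq A[y],
\]
graded by degree in $y$. Its components are finitely generated free $A$-modules. Make $V^J$ an $S$-algebra by
\[
Y_j\mapsto uy_j\ \text{ for all }j,\qquad Y'_j\mapsto vy_j\ \text{ for }j\in J,\qquad Y'_j\mapsto0\ \text{ for }j\notin J.
\]
The map $S\to V^J$ becomes surjective when either $u$ or $v$ is inverted. Make $W=(A/vA)[y]$ an $S$-algebra by $Y_j\mapsto uy_j$ and $Y'_j\mapsto0$. For every $J$, reduction modulo $v$ is then an $S$-linear map $V^J\to W$, written $\xi\mapsto\overline\xi$.

Put $V=V^{J_1}\oplus\dots\oplus V^{J_s}\oplus V^{\{0,\dots,d\}}$, and define a homogeneous $S$-linear map
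\[
\psi:V\lra W(1)^m\oplus W,\qquad(\xi_1,\dots,\xi_s,\eta)\longmapsto(\theta\overline\xi,\ w\overline\xi_1-u\overline\eta).
\]
Let $L=\Ker\psi$ and $Q=\Coker\psi$.

\emph{Step 1: the torsion of $Q_n$.} Let $B_n\subseteq k[y]_n$ be the space of first components of solutions of degree $n$. We claim that $\Gamma_\fm(Q_n)\cong B_n$.

In degree $n$ the vectors $\overline\xi$ range over $U[w]$, where
\[
U=\bigoplus_{l=1}^sk[u][\,y_j\ (j\in J_l),\ uy_j\ (j\notin J_l)\,]_n.
\]
Let $U'=\{\xi\in U:\theta\xi=0\}$. Putting $u=0$ in an element of $U'$ gives a solution of degree $n$, and every such solution itself lies in $U'$. So the first components of elements of $U'$ reduce modulo $u$ to exactly $B_n$. Projection to $W(1)^m$ therefore gives an exact sequence
\[
0\lra k[y]_n[w]/wB_n[w]\lra Q_n\lra\bigl(k[u][y]_{n+1}^m/\theta U\bigr)[w]\lra0,
\]
in which $u$ and $v$ kill the left-hand term. Multiplication by $w$ is injective on the right-hand term, and the $w$-torsion of the left-hand term is $B_n[w]/wB_n[w]\cong B_n$. This proves the claim.

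The module $Q_n$ is also graded by total degree in $u,v,w$, after a shift of the last summand of $W(1)^m\oplus W$. Hence no maximal ideal other than $\fm$ is associated to it.

\emph{Step 2: freeness of $L_n$.} The module $V_n$ is free over $A$, and $V_n/L_n$ embeds in a free $A/vA$-module. So $L_n$ is torsion-free and satisfies Serre's condition $(S_2)$, and hence is reflexive. It is non-zero for $n\geq0$, since it contains $vV_n$.

Let $\fn$ be a maximal ideal of $A$. The functor $H^j_\fn$ vanishes on free $A$-modules for $j\leq2$, and on free $A/vA$-modules for $j\leq1$. Therefore $H^0_\fn(L_n)=H^1_\fn(L_n)=0$ and
\[
H^2_\fn(L_n)\cong H^1_\fn(V_n/L_n)\cong\Gamma_\fn(Q_n).
\]
By Step 1, $(L_n)_\fn$ fails to be free exactly when $\fn=\fm$ and $n\in\Sigma(\theta)$. By reflexivity, the same is true of $(L_n^*)_\fn$.

\emph{Step 3: a finitely generated model.} Put $N=L\cap SV_0$. This is a finitely generated graded $S$-module, and it agrees with $L$ after $u$ or $v$ is inverted. Thus $L_n/N_n$ is killed by a power of $(u,v)$, an ideal of grade two. It follows that $\Ext^j_A(L_n/N_n,A)=0$ for $j=0,1$, so that $N_n^*\cong L_n^*$. Now apply Lemma \ref{convert}.
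\end{proof}

\begin{rmk}
As an illustration, take the single equation
\[
y_0(\xi_1+\xi_2+\xi_3)=(y_0+y_1+y_2)\xi_4,
\]
with $\xi_l\in k[y_{l-1}]$ for $l\leq3$ and $\xi_4$ unconstrained. Here $n\in\Sigma(\theta)$ if and only if $(y_1+y_2)^n\in ky_1^n+ky_2^n$. In characteristic $p>0$, this gives the set of powers of $p$.
\end{rmk}

We next show that constrained systems can carry out computations.

\begin{ntn}\label{machine}
A \emph{token machine} has boxes numbered $0,\dots,d$ and finitely many states. These include a starting state and two halting states, `accept' and `reject'. Each non-halting state $p$ has an instruction $(j,l,p',p'')$, with $j\neq l$, which means: if box $j$ is empty, pass to state $p'$; otherwise move one token from box $j$ to box $l$ and pass to state $p''$. We record the contents of the boxes by the monomial $y_0^{\alpha_0}\cdots y_d^{\alpha_d}$, where box $j$ holds $\alpha_j$ tokens.

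Fix $e\in\N$, and let $\mathcal M_n$ be the set of monomials of degree $n$ in $y_0,\dots,y_e$. A family $h$ of partial maps $\mathcal M_n\to\mathcal M_n$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] every monomial in the domain or range has $y_0$-exponent at least $n/2$; and
\item[(b)] from the exponents of $\mu\in\mathcal M_n$, written in binary, one can decide whether $h(\mu)$ is defined, and if so compute it, in space $O(\log n)$.
\end{enumerate}
We extend $h$ to a linear endomorphism $h_*$ of $k[y_0,\dots,y_e]_n$, sending monomials outside the domain to $0$.
\end{ntn}

The following lemma adapts the usual simulation of Turing machines by counter machines \cite{FMR} to a fixed supply of tokens.

\begin{lem}\label{simulate}
Let $h$ be admissible. There is a token machine with $d\geq e$ which, for $n\gg0$, behaves as follows when started on $\mu\in\mathcal M_n$: it accepts with contents $h(\mu)$ if this is defined, and it rejects otherwise.
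\end{lem}

\begin{proof}
The machine first compares box $0$ with the total of boxes $1,\dots,e$. It does so by moving tokens in pairs to auxiliary boxes, one for each original box. It rejects if box $0$ has fewer tokens, and otherwise puts all the tokens back. It then deals the tokens of box $0$ alternately into two new boxes, and remembers their parity in its state. The first of these boxes, the \emph{reserve}, has at least $n/4$ tokens.

By exchanging tokens with the reserve, further boxes can be used as counters. A counter can be doubled, or halved with remainder, with the aid of one more counter. So counters can store stacks of bits, and pairs of stacks simulate Turing tapes. We distribute the bits of a stack of height at most $c\log_2n$ cyclically among $2c$ counters, each of which then holds $O(\sqrt n)$ tokens. Thus a computation in space $O(\log n)$ borrows $O(\sqrt n)$ tokens, and for large $n$ the reserve is sufficient.

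The machine now empties boxes $1,\dots,e$, and the second half of the original box $0$, into the reserve, counting their tokens on the simulated tape. This gives it the exponents of $\mu$ in binary. It computes $h(\mu)$, and rejects if this is undefined. Otherwise it counts out the required numbers of tokens into boxes $1,\dots,e$. At most $n/2$ tokens are needed, and the reserve holds $n-O(\sqrt n)$. Finally it moves all other tokens to box $0$ and accepts.
\end{proof}

\begin{lem}\label{flow}
Let $h$ be admissible. There is a constrained system, with unknowns including $z\in k[y_0,\dots,y_e]$ and $\zeta$, which has the following property for $n\gg0$: every $z$ of degree $n$ extends to a solution, and every solution of degree $n$ satisfies $\zeta=h_*z$.
\end{lem}

\begin{proof}
Take the machine of Lemma \ref{simulate}. Let $\mathcal C$ be the $k$-space whose basis consists of the configurations $(p,\mu)$, where $p$ is a state and $\mu$ is a monomial of degree $n$ in $y_0,\dots,y_d$. An element $\xi\in\mathcal C$ is a family of unknowns $\xi_p\in k[y]_n$, one for each state. Let $\nu$ be the endomorphism of $\mathcal C$ which sends each non-halting configuration to its successor and each halting configuration to $0$.

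For a state $p$ with instruction $(j,l,p',p'')$, introduce an unknown $\xi'_p$ which may not involve $y_j$, an unconstrained unknown $\xi''_p$, and the equation
\[
y_l(\xi_p-\xi'_p)=y_j\xi''_p.
\]
Given $\xi_p$, its unique solution is $\xi'_p=\xi_p|_{y_j=0}$ and $\xi''_p=y_l(\xi_p-\xi'_p)/y_j$. Hence $\nu\xi=\sum_p\bigl((p',\xi'_p)+(p'',\xi''_p)\bigr)$. The condition
\begin{equation}\label{run}
\xi-\nu\xi=(\text{start},z)
\end{equation}
therefore amounts to one equation with constant coefficients for each state. We impose it, and put $\zeta=\xi_{\text{accept}}$.

The machine halts from every monomial of $z$, so $\sum_{t\geq0}\nu^t(\text{start},z)$ is a finite sum, and it solves \eqref{run}. To find $\zeta$ in an arbitrary solution, define a linear map $\pi:\mathcal C\to k[y]_n$ as follows. If the run from a configuration ends in acceptance, $\pi$ sends that configuration to the final contents. If the run rejects or never halts, $\pi$ sends it to $0$. Checking on configurations shows that $\pi(\xi-\nu\xi)=\xi_{\text{accept}}$ for all $\xi\in\mathcal C$. Applying $\pi$ to \eqref{run} gives $\zeta=h_*z$.
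\end{proof}

\begin{prop}\label{encode}
Let $\Omega_nx=b_n$ be a uniform sequence of systems over $k$. There is a constrained system $\theta$ such that, for $n\gg0$, the system $\Omega_nx=b_n$ is soluble if and only if $n\in\Sigma(\theta)$.
\end{prop}

\begin{proof}
Write $(-b_n\mid\Omega_n)=(\omega_{ij})$. We may assume that this matrix has $m_n\geq1$ rows. Solubility means that its kernel contains a vector with non-zero first coordinate.

Choose $c\in\N$ such that the matrix has at most $n^c$ rows and columns for $n\geq2$, and put $e=4c$. For each position $(i,j)$, write $i-1$ and $j-1$ in base $\lceil\sqrt n\rceil$, with $2c$ digits each. Let $\mu(i,j)\in\mathcal M_n$ have these digits as its exponents of $y_1,\dots,y_e$. For large $n$ these monomials exist, are distinct, and have $y_0$-exponent at least $n/2$.

Define partial maps as follows, where $\omega$ runs through the finite set of possible entries:
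\begin{align*}
h'&:\mu(i,j)\mapsto\mu(i,j)\quad(i<m_n),&h''&:\mu(i,j)\mapsto\mu(i-1,j)\quad(i>1),\\
h^\omega&:\mu(i,j)\mapsto\mu(i,1)\quad(\omega_{ij}=\omega),&h^\sharp&:\mu(1,1)\mapsto\mu(1,1).
\end{align*}
They are undefined elsewhere, and for small $n$. By uniformity they are admissible.

Combine the corresponding systems of Lemma \ref{flow}, using a common unknown $z$ and keeping the other unknowns separate. We can then impose the equations
\[
h'_*z=h''_*z,\qquad\sum_\omega\omega\,h^\omega_*z=0,\qquad\xi_1=h^\sharp_*z,
\]
where $\xi_1$ is a new unknown, listed first. Let $z_{ij}$ be the coefficient of $\mu(i,j)$ in $z$. The first equation says that $z_{ij}$ is independent of $i$. The second then says that $(z_{1j})_j$ lies in the kernel of $(\omega_{ij})$. The third says that $\xi_1=z_{11}\mu(1,1)$. The result follows.
\end{proof}

For the converse we need Hermann's degree bounds \cite{He} (see \cite[\S3]{As}), in the following form. For each $d$ there is a constant $\kappa$ with this property. Let $K$ be a field, and let $\Phi$ be a matrix over $K[t_1,\dots,t_d]$ with at most $m$ rows and entries of degree at most $\delta$, where $m,\delta\geq1$. Then $\Ker\Phi$ is generated by vectors of degree at most $(2m\delta)^\kappa$, and every vector of degree at most $\delta$ in $\Ima\Phi$ has a preimage of degree at most $(2m\delta)^\kappa$.

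\begin{prop}\label{upper}
Let $R_0$ be a finitely generated $k$-algebra, let $\fq\in\Spec(R_0)$, and let $i\geq0$. There is a uniform sequence of systems over $k$ whose $n$-th member, for $n\geq2$, is soluble if and only if $\fq\in\Ass_{R_0}(H^i_{R_+}(M)_{-n})$.
\end{prop}

\begin{proof}
By \ref{n1}, we may assume that $A=k[t_1,\dots,t_d]$ and $R=S$. By Lemma \ref{three}, the module in question is $H_{-n}=\Ker\Psi_n/\Ima\Phi_n$, where $\Phi_n$ and $\Psi_n$ are the transposes of the degree $n$ parts of two fixed matrices over $S$.

In monomial bases, $(\Phi_n)$ and $(\Psi_n)$ are uniform over $A$. Indeed, rows and columns are indexed by tuples of fixed length of polynomially bounded integers. Such tuples can be enumerated in space $O(\log n)$, and an entry is found by subtracting exponent vectors and consulting a finite table. For the same reason, uniformity is preserved when we restrict a matrix over a polynomial ring to vectors of degree at most a fixed power of $n$ and compare coefficients.

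Renumber the variables so that $t_1,\dots,t_e$ give a transcendence basis of the field of fractions of $A/\fq$ over $k$. Put $K=k(t_1,\dots,t_e)$ and $A'=K[t_{e+1},\dots,t_d]$. Then $\fq A'$ is a maximal ideal. Let $q_1,\dots,q_s$ generate $\fq$. Now $\fq\in\Ass H_{-n}$ if and only if $\fq$ kills a non-zero element of $H_{-n}\otimes_AA'$. This means that the system
\begin{equation}\label{socle}
\Psi_nz=0,\qquad q_lz=\Phi_nz_l\quad(1\leq l\leq s)
\end{equation}
has a solution over $A'$ with $z\notin\Ima(\Phi_n\otimes A')$.

By Hermann's bounds, there is a constant $c$ such that only solutions of degree at most $n^c$ need be tested. There is also a constant $c'$ such that, for these solutions, only preimages of $z$ of degree at most $n^{c'}$ need be sought. Let $\Delta_n$ be the $K$-matrix of \eqref{socle} on vectors of degree at most $n^c$. Let $\Pi_n$ be that of the projection of these vectors to $z$, and let $\Phi'_n$ be that of $\Phi_n$ on vectors of degree at most $n^{c'}$. We give the last two maps a common target of polynomially bounded degree. All three sequences are uniform over $k[t_1,\dots,t_e]$, and
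\begin{align*}
\fq\notin\Ass H_{-n}&\iff\Pi_n(\Ker\Delta_n)\subseteq\Ima\Phi'_n\\
&\iff\Pi_n=\Phi'_nX+X'\Delta_n\ \text{ for some matrices $X,X'$ over }K.
\end{align*}
For the second equivalence, lift $\Pi_n|_{\Ker\Delta_n}$ through $\Phi'_n$ and extend the lift to a map $X$; then $\Pi_n-\Phi'_nX$ factors through $\Delta_n$.

The last condition is a linear system $\Omega_nx=b_n$ in the entries of $X$ and $X'$. Each coefficient is zero or an entry of one of the three matrices, so the system is uniform over $k[t_1,\dots,t_e]$. It is insoluble over $K$ if and only if some row vector $\rho$ satisfies $\rho\Omega_n=0$ and $\rho b_n\neq0$. By Cramer's rule, the left kernel of $\Omega_n$ is spanned by polynomial vectors whose degrees are at most a fixed power of $n$. Comparing coefficients again, we obtain uniform matrices $\Delta'_n$ and $\Pi'_n$ over $k$ such that
\[
\fq\in\Ass H_{-n}\iff\Pi'_n(\Ker\Delta'_n)\neq0\iff\Pi'_n=X''\Delta'_n\ \text{ is insoluble over }k.
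\]
Finally, over a field,
\begin{equation}\label{fred}
\Omega x=b\ \text{ is insoluble}\iff\text{the system }\rho\Omega=0,\ \rho b=1\ \text{ is soluble}.
\end{equation}
Applying this to the uniform system in $X''$ gives the required sequence.
\end{proof}

Together these results give the classification.

\begin{thm}\label{main3}
Let $k$ be any field, and let $\Sigma\subseteq\N$. The following are equivalent.
\begin{enumerate}
\item[(i)] The set $\Sigma$ is a pattern over $k$.
\item[(ii)] Condition \eqref{pattern} holds for some finitely generated graded module $M$ over a standard graded polynomial ring $R$ over $k[u,v,w]$, with $\fq=(u,v,w)$ and $i=f_{R_+}(M)+1$.
\item[(iii)] There is a constrained system $\theta$ over $k$ such that $\Sigma$ and $\Sigma(\theta)$ differ by a finite set.
\item[(iv)] There is a uniform sequence of linear systems over $k$ whose $n$-th member, for $n\gg0$, is soluble if and only if $n\in\Sigma$.
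\end{enumerate}
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(iv), (iv)$\Rightarrow$(iii) and (iii)$\Rightarrow$(ii) are Propositions \ref{upper}, \ref{encode} and \ref{realize}. The implication (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{cor}
Let $k$ be a field.
\begin{enumerate}
\item[(i)] Patterns over $k$ are closed under complements, finite intersections and finite unions.
\item[(ii)] If membership of $n$ in $\Sigma$ can be decided in space $O(\log n)$, then $\Sigma$ is a pattern over $k$. This applies to the primes, the squares and the Fibonacci numbers.
\end{enumerate}
Suppose now that $k$ is finite or is $\mathbb Q$.
\begin{enumerate}
\item[(iii)] Membership of $n$ in a given pattern over $k$ can be decided in time polynomial in $n$.
\item[(iv)] There is no algorithm which, given a finite presentation of a graded module $M$ with $f<\infty$ over a polynomial ring $R$ over $k[u,v,w]$, decides whether $\Ass_{R_0}(H^{f+1}_{R_+}(M)_n)$ is asymptotically stable. Nor is there one which decides whether this set contains $(u,v,w)$ for all $n\ll0$.
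\end{enumerate}
\end{cor}

\begin{proof}
For (i)--(iii) we use condition (iv) of Theorem \ref{main3}. Block sums of systems give intersections, and \eqref{fred} gives complements; this proves (i). For (ii), take the equation $\epsilon_nx=1$, where $\epsilon_n$ is $1$ for $n\in\Sigma$ and $0$ otherwise. Part (iii) follows from Gaussian elimination.

(iv) Given a Turing machine $\mathcal T$, let $\Sigma$ be the set of $n$ such that $\mathcal T$, started on an empty tape, halts within $\log_2n$ steps. This set is cofinite if $\mathcal T$ halts, and is empty otherwise. Both $\Sigma$ and $\Sigma\cap2\N$ satisfy the hypothesis of (ii).

The passage from $\mathcal T$ to the corresponding constrained systems is effective. So is the construction in Proposition \ref{realize}. Indeed, a presentation of $SV_0$ is found by elimination. The module $N$ is the kernel of $u\psi$ on $SV_0$, and this is an explicit map into a direct sum of shifted copies of
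\[
(A/vA)[uy_0,\dots,uy_d]\cong S/(v,Y'_0,\dots,Y'_d).
\]
Presentations of $N$ and $M$ can therefore be computed with Gr\"obner bases.

For the module obtained from $\Sigma$, the ideal $(u,v,w)$ is associated for all $n\ll0$ exactly when $\mathcal T$ halts. For the module obtained from $\Sigma\cap2\N$, the primes of height at most two are stable by Theorem \ref{main2}, and $(u,v,w)$ is the only other prime that can occur. So asymptotic stability holds exactly when $\mathcal T$ does not halt. Either algorithm would therefore solve the halting problem.
\end{proof}

\end{document}
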